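\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{resulta}{Theorem A}
\newtheorem*{resultb}{Theorem B}
\newtheorem*{resultc}{Corollary C}
\newtheorem*{resultd}{Theorem D}
\newtheorem*{resulte}{Proposition E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NP}{\mathcal{N}}
\newcommand{\XX}{\mathfrak{X}}

\begin{document}

\title{The converse of purity for Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a noetherian affine scheme of characteristic $p>0$. The Newton polygons of a $p$-divisible group over $S$ rise under specialization, and the locus on which a given point is a break point is affine. We prove that these are the only constraints, up to passing to a multiple and adding a constant polygon. In particular, a partition of $S$ is a Newton stratification if and only if it is an affine stratification, and every closed subset with affine complement is a supersingular locus. For varieties over an algebraically closed field we obtain the same characterization, \'etale locally, for principally polarized abelian schemes.
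\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background and motivation}
All schemes in this paper are over $\fp$. A locally closed subset of a scheme is called affine if it is so with its reduced structure.

Denote by $\NP(h,d)$ the finite set of convex polygons from $(0,0)$ to $(h,d)$ with integral break points and slopes in $[0,1]$. The end points count as break points. A $p$-divisible group $\XX$ of height $h$ and dimension $d$ over $S$ defines a function
\[\nu_{\XX}\colon S\to\NP(h,d).\]
Two general facts about this function are known.

\begin{theorem}\label{known}
Let $S$ be noetherian and affine. Then $\nu=\nu_{\XX}$ satisfies:
\begin{enumerate}
\item[(S)] For every $\nu_0\in\NP(h,d)$, the set of $s$ such that $\nu(s)$ lies on or above $\nu_0$ is closed.
\item[(P)] For every $(x,y)$, the set $T_{x,y}$ of $s$ such that $(x,y)$ is a break point of $\nu(s)$ is locally closed and affine.
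\end{enumerate}
\end{theorem}

Property (S) is the specialization theorem of Grothendieck and Katz \cite[Thm.~2.3.1]{katz}. Property (P) is the strongest of a series of purity theorems. De Jong and Oort \cite{djo} proved that the Newton polygon jumps in codimension one. Vasiu \cite{vasiu} showed that the Newton strata are affine over $S$. Yang \cite{yang} refined the theorem of de Jong and Oort to a single break point, and (P) itself is due to Li and Vasiu \cite[Thm.~1]{lv}. For versions with additional structure see \cite{vieh}.

Purity has also been studied for finer invariants. Nicole, Vasiu and Wedhorn \cite{nvw} consider truncated Barsotti-Tate groups, and Yatsyshyn \cite{yat} considers $G$-zips. For the Ekedahl-Oort strata of Shimura varieties, affineness turned out to be only part of the truth. Their boundaries are cut out by Hasse invariants \cite{boxer,gk}, hence locally by one equation. For $p$-rank strata this principal purity can fail \cite[\S7]{nvw}.

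This leaves open where the series of purity theorems ends. Is there a property stronger than (P) which all families have? More precisely, which functions $S\to\NP(h,d)$ come from families?

Oort's proof of Grothendieck's conjecture \cite{oort00,oort01} gives a converse to (S) in which the base may be chosen freely. Purity is a statement about a given base, and to our knowledge no converse to it has been proved.

\subsection*{Results}
Let $S$ be a noetherian affine scheme. We write $\nu\oplus\nu'$ for the polygon whose slopes are those of $\nu$ together with those of $\nu'$, and $m\nu$ for the sum of $m$ copies of $\nu$. Conditions (S) and (P) hold for a function $\nu$ if and only if they hold for $m\nu\oplus c$, where $m\geq1$ and $c$ is a constant polygon (Lemma \ref{translate}). Up to this operation they are the complete answer.

\begin{resulta}
For a function $\nu\colon S\to\NP(h,d)$ the following are equivalent:
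\begin{enumerate}
\item[(i)] $\nu$ satisfies {\rm(S)} and {\rm(P)}.
\item[(ii)] There are an integer $m\geq1$, a polygon $c$ and a $p$-divisible group $\XX$ over $S$ such that $\nu_{\XX}(s)=m\nu(s)\oplus c$ for all $s\in S$.
\end{enumerate}
\end{resulta}

There is no hypothesis on $p$ or on the singularities of $S$.

Call a finite partition of $S$ an \emph{affine stratification} if its members are affine and can be numbered $S_1,\dots,S_t$ so that all $S_1\cup\dots\cup S_i$ are open. Once such a partition is fixed, a single summand works for all $\nu$, and no multiple is needed.

\begin{resultb}
For every affine stratification of $S$ there is a polygon-valued function $\gamma$, constant on the strata and with slopes in $\{0,\frac12,1\}$, which has the following property. For all $h,d$ and every $\nu\colon S\to\NP(h,d)$ which is constant on the strata and satisfies {\rm(S)}, there is a $p$-divisible group $\XX$ over the perfection of $S$ with $\nu_{\XX}=\nu\oplus\gamma$.
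\end{resultb}

For the stratifications themselves we get an exact characterization.

\begin{resultc}
For a finite partition of $S$ the following are equivalent:
\begin{enumerate}
\item[(i)] It is an affine stratification.
\item[(ii)] It is the Newton stratification of a $p$-divisible group over $S$.
\item[(iii)] It is the $p$-rank stratification of a $p$-divisible group over $S$.
\end{enumerate}
Moreover, for every affine open $U\subset S$ there is a $p$-divisible group over $S$ whose Newton polygon is constant on $U$ and which is isoclinic of slope $\frac12$ exactly on $S\setminus U$.
\end{resultc}

Families of geometric origin obey no further local constraint of this kind.

\begin{resultd}
Let $S$ be affine and of finite type over an algebraically closed field, and let $\nu\colon S\to\NP(2g,g)$ take values in symmetric polygons. Then $\nu$ satisfies {\rm(S)} and {\rm(P)} if and only if there are $m\geq1$, a polygon $c$, an \'etale surjection $\pi\colon S'\to S$ and a principally polarized abelian scheme over $S'$ whose Newton polygon at each point $s'$ is $m\nu(\pi(s'))\oplus c$.
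\end{resultd}

In particular, Newton strata need not have Hasse invariants, even locally and over a normal base.

\begin{resulte}
Over every algebraically closed field of characteristic $p$ there is a principally polarized abelian scheme over a normal threefold with exactly two Newton strata, whose supersingular locus is not \'etale locally the zero set of one function.
\end{resulte}

The summand $c$ in Theorem A cannot be omitted (Remark \ref{needc}). We do not know whether one can always take $m=1$. Over a base which is not affine, our results describe only the local constraints.

We briefly explain the method. The Newton polygon of a Dieudonn\'e module with one generator can be read off from a single polynomial in $F$ and $V$, as in \cite{manin} and in the Cayley-Hamilton method of \cite{oort00}. To prescribe the polygons one would like coefficients which are units on a given open set and zero on its complement. Such functions rarely exist. We replace them by entries of the inverse of a matrix over the Dieudonn\'e ring, and we construct this matrix from a relation $\sum f_lg_l=1$ which expresses that a stratum is affine. The main difficulty is to keep the Newton polygon of the auxiliary matrix itself constant on every stratum.

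Our starting point was the description of $p$-rank strata by Artin-Schreier equations, see \cite[\S4]{lv}. The idea of dominating given equations by high Frobenius powers is borrowed from \cite{ked}. The block matrices below are modelled on high gain feedback in linear control theory.

\subsection*{Content}
Section 1 expresses Newton polygons as valuations of noncommutative determinants. Section 2 contains the main construction, Theorem \ref{switch}. Theorems A and B are deduced from it in Section 3. The remaining results are proved in Section 4.

\section{Preliminaries: Slopes, determinants and displays}

\subsection*{Polygons as concave functions}
Slopes of $p$-divisible groups are those of the contravariant Dieudonn\'e module. For $\nu\in\NP(h,d)$ with slopes $\lambda_1,\dots,\lambda_h$ and for $\lambda\in\RR$ put
\begin{equation}\label{rho}
\rho_\nu(\lambda)=\sum_{i=1}^h\min(\lambda,\lambda_i)-d\lambda=\min_{(x,y)}\bigl(y+(h-d-x)\lambda\bigr).
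\end{equation}
The minimum may be taken over all points of $\nu$ or only over its break points.

The function $\rho_\nu$ is concave and vanishes at $0$ and $1$. The drop of its derivative at $\lambda$ is the multiplicity of the slope $\lambda$. We have $\rho_{\nu\oplus\nu'}=\rho_\nu+\rho_{\nu'}$. For polygons with the same end points, $\nu'$ lies on or above $\nu$ if and only if $\rho_{\nu'}\geq\rho_\nu$.

\begin{definition}
A function $\varphi\colon S\times\RR\to\RR$ is \emph{pure} if:
\begin{enumerate}
\item[(a)] there are only finitely many different functions $\varphi(s,\cdot)$, and each is continuous and consists of finitely many affine pieces with rational coefficients;
\item[(b)] for every irrational $\lambda$, the function $\varphi(\cdot,\lambda)$ is upper semicontinuous and its level sets are affine.
\end{enumerate}
\end{definition}

\begin{lemma}\label{translate}
A function $\nu\colon S\to\NP(h,d)$ satisfies {\rm(S)} and {\rm(P)} if and only if $(s,\lambda)\mapsto\rho_{\nu(s)}(\lambda)$ is pure. In particular, these conditions hold for $\nu$ if and only if they hold for $m\nu\oplus c$.
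\end{lemma}

\begin{proof}
Condition (S) is equivalent to the semicontinuity in (b), so we may assume both. A point $s$ lies in $T_{x,y}$ exactly when $\nu(s)$ lies on or above some polygon with break point $(x,y)$ and has value at most $y$ at $x$. Hence $T_{x,y}$ is locally closed.

For irrational $\lambda$ the minimum in \eqref{rho} is attained at a unique break point, which is determined by the value of the minimum. Thus the level sets are the sets
\[L_{x,y}(\lambda)=\{s\in T_{x,y}:\rho_{\nu(s)}(\lambda)\geq y+(h-d-x)\lambda\}.\]
They are closed in $T_{x,y}$, so (P) implies that they are affine.

Conversely, the generic point of an irreducible component of $T_{x,y}$ lies in $L_{x,y}(\lambda)$ for some irrational $\lambda$. The component is then a closed subset of $L_{x,y}(\lambda)$. A noetherian scheme with affine irreducible components is affine, so (b) implies (P).
\end{proof}

\subsection*{Valuations of determinants}
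Let $\kappa$ be a perfect field and $\sigma$ the Frobenius. Consider the twisted Laurent polynomial ring
\[\mathcal A_\kappa=W(\kappa)[1/p][F,F^{-1}],\qquad Fw=\sigma(w)F,\qquad V:=pF^{-1}.\]
It is left and right Euclidean. Let $\mathcal K_\kappa$ be its skew field of fractions. For $\lambda\in\RR$ the formula
\[v_\lambda\Bigl(\sum w_iF^i\Bigr)=\min_i\bigl(v_p(w_i)+i\lambda\bigr)\]
defines a valuation on $\mathcal A_\kappa$, which extends to $\mathcal K_\kappa$. When $\lambda$ is fixed, the symbol $o$ stands for any element of positive valuation, or any matrix of such elements.

For $Y\in\GL_r(\mathcal K_\kappa)$ let $\delta_\lambda(Y)$ be the valuation of the Dieudonn\'e determinant \cite{dieu} of $Y$. We use the following properties.
\begin{enumerate}
\item[(D1)] $\delta_\lambda$ is additive on products and on the diagonal blocks of a block triangular matrix. It vanishes on permutation matrices and equals $v_\lambda$ for $r=1$.
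\item[(D2)] For rectangular matrices, $1+YZ$ is invertible if and only if $1+ZY$ is, and then $\delta_\lambda(1+YZ)=\delta_\lambda(1+ZY)$.
\item[(D3)] If $Y=Y_0+o$ with $Y_0\in\GL_r(W(\kappa))$, then $Y$ is invertible over the valuation ring of $v_\lambda$, and $\delta_\lambda(Y)=0$.
\end{enumerate}
Here (D2) follows from (D1) by block elimination, and (D3) follows by Gaussian elimination over the valuation ring.

\subsection*{Monic matrices}
Let $a,b\geq1$. A $W(R)$-linear combination of
\[V^{b-1},\dots,V,1,F,\dots,F^{a-1},\]
with coefficients on the left, is called \emph{subordinate to} $(a,b)$. An element $Q\in\mathbb Q_p[F,F^{-1}]$ is subordinate to $(a,b)$ exactly when its exponents lie strictly between $-b$ and $a$, and $v_0(Q)\geq0$, $v_1(Q)\geq0$.

\begin{definition}
A \emph{monic matrix} over a ring $R$ is a square matrix
\[P=\diag(F^{a_j}+V^{b_j})+(N_{ij})\]
in which $N_{ij}$ is subordinate to $(a_j,b_j)$ for all $i,j$. For $s\in\Spec R$ we denote by $P_s$ its image over $\mathcal A_\kappa$, where $\kappa$ is the perfect closure of the residue field of $s$.
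\end{definition}

A monic matrix defines a display over $R$ in the sense of Zink \cite{zink}, not necessarily nilpotent. Let $T$ be the free $W(R)$-module on symbols $F^ie_j$ with $0\leq i<a_j$. Let $L$ be the free module on symbols $V^ie_j$ with $1\leq i\leq b_j$. Define $F$ on $T$ and $V^{-1}$ on $L$ as the notation suggests, with
\[F(F^{a_i-1}e_i)=-V^{b_i}e_i-\sum_jN_{ij}e_j.\]
The images of the basis vectors again form a basis of $L\oplus T$, because the $N_{ij}$ are subordinate. So we obtain a display. Write $\nu_P(s)$ for the Newton polygon of $F$ on its fibre at $s$. It ends at the point $(\sum(a_j+b_j),\sum b_j)$.

\begin{lemma}\label{det}
For all $s$ and $\lambda$ we have $\rho_{\nu_P(s)}(\lambda)=\delta_\lambda(P_s)$.
\end{lemma}

\begin{proof}
Let $r$ be the size of $P$ and $E=\mathcal A_\kappa^r/\mathcal A_\kappa^rP_s$. The span in $E$ of the above symbols is stable under $F$ and $V$, so it is all of $E$. Hence the surjection from $E$ onto the isocrystal of the fibre is bijective.

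By row operations over $\mathcal A_\kappa$ we bring $P_s$ into triangular form, with diagonal entries $Q_1,\dots,Q_r$. These are nonzero since $E$ has finite dimension, and $E$ is an iterated extension of the isocrystals $\mathcal A_\kappa/\mathcal A_\kappa Q_i$. The slopes of such an isocrystal are given by the Newton polygon of $Q_i$ \cite[Ch.~II]{manin}. This means that the multiplicity of a slope is the drop there of the derivative of $\lambda\mapsto v_\lambda(Q_i)$.

Thus the two sides of the assertion differ by an affine function of $\lambda$. For $\lambda<0$ we have $P_s\diag(F^{-a_j})=1+o$, so both sides equal $\lambda\sum a_j$.
\end{proof}

For a perfect ring $R$ let $W^\circ(R)\subset W(R)$ be the subring generated by the Teichm\"uller representatives $[x]$.

\begin{lemma}\label{group}
Let $S=\Spec R_0$ be noetherian, let $R$ be the perfection of $R_0$, and let $P$ be a monic matrix with coefficients in $W^\circ(R)$.
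\begin{enumerate}
\item[(i)] There is a $p$-divisible group $\XX$ over $R$ with $\nu_{\XX}=\nu_P$.
\item[(ii)] If the slope $1$ occurs in no $\nu_P(s)$, or if the slope $0$ occurs in no $\nu_P(s)$, then there is such a group over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Gabber's theorem that $p$-divisible groups over a perfect ring are equivalent to Dieudonn\'e modules, see \cite{lau}.

For (ii), apply a high power of $\sigma$ to the coefficients of $P$. This does not change $\nu_P$, and the new coefficients lift to $W(R_0)$. So we get a display over $R_0$ with the polygons $\nu_P$.

Suppose that the slope $1$ does not occur. Then Zink's nilpotence condition holds at the generic points of $S$. It therefore holds over $R_0$, whose nilradical is nilpotent. By \cite{zink} a nilpotent display defines a $p$-divisible group over $R_0$ whose covariant Dieudonn\'e modules at the geometric points are the fibres of the display. Its Serre dual is as required. If the slope $0$ does not occur, take the group attached to the dual display.
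\end{proof}

\section{Switches on affine strata}

Throughout this section $R$ is a perfect ring and $\lambda$ is irrational.

Let $J=(\alpha,\beta)$ be an interval with rational end points $0\leq\alpha<\beta\leq1$, and let $u$ be their least common denominator. Put
\[F_J=p^{-u\alpha}F^u,\qquad V_J=p^{u\beta}F^{-u},\qquad\tau=\sigma^u,\]
\[t_J(\lambda)=\min\bigl(v_\lambda(F_J),v_\lambda(V_J)\bigr)=u\min(\lambda-\alpha,\beta-\lambda).\]
Thus $t_J(\lambda)$ is positive for $\lambda\in J$ and negative otherwise. Let $t_J^+=\max(t_J,0)$. For $J=(0,1)$ we simply have $F_J=F$ and $V_J=V$.

\begin{definition}
A \emph{$J$-fraction of order} $M\geq1$ is an expression
\[\omega=\frac{\theta}{F_J^M+V_J^M}\in\mathbb Q_p(F),\]
where $\theta=0$, or $\theta=F_J^{M-k}$, or $\theta=V_J^{M-k}$, with $0<k<M$.
\end{definition}

If $\lambda<(\alpha+\beta)/2$, then $V_J/F_J=o$, and therefore
\begin{equation}\label{asym}
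F_J^k\omega=\begin{cases}1+o&\text{if }\theta=F_J^{M-k},\\ o&\text{if }\theta=V_J^{M-k}.\end{cases}
\end{equation}
If $\lambda>(\alpha+\beta)/2$, the same holds with $F_J$ and $V_J$ interchanged. In particular, every $J$-fraction of order $M$ satisfies
\begin{equation}\label{bound}
v_\lambda(\omega)>-Mt_J(\lambda)\ \text{ for }\lambda\in J,\qquad v_\lambda(\omega)>0\ \text{ for }\lambda\notin J.
\end{equation}

Put $b=Mu(\alpha+\beta)$ and $a=2Mu-b$. After multiplying numerator and denominator by a monomial, we have $\omega=N_\omega/D_\omega$ with $D_\omega=F^a+V^b$. The numerator $N_\omega$ is $0$, $F^aF_J^{-k}$ or $V^bV_J^{-k}$. Its exponent lies strictly between $-b$ and $a$. By \eqref{bound} and continuity, $v_0(N_\omega)\geq0$ and $v_1(N_\omega)\geq0$. So $N_\omega$ is subordinate to $(a,b)$. The only slope of $D_\omega$ is the midpoint of $J$.

\begin{definition}
A \emph{$J$-system} over $R$ is a pair $(X,\Omega)$. Here $X$ is a square matrix over $W^\circ(R)$ with $X_{11}=1$, and $\Omega$ is a diagonal matrix of $J$-fractions of the same size.
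\end{definition}

Write $\Omega=ND^{-1}$ with $N=\diag(N_\omega)$ and $D=\diag(D_\omega)$. To a $J$-system we attach the monic matrix
\[P=D+XN=(1+X\Omega)D\]
and, for each $s\in\Spec R$, the element
\begin{equation}\label{Lambda}
\Lambda_s=(X_sNP_s^{-1}X_s)_{11}=1-\bigl((1+X_s\Omega)^{-1}X_s\bigr)_{11}.
\end{equation}
For $\lambda\notin J$ we have $\Omega=o$, and hence
\begin{equation}\label{outside}
\delta_\lambda(1+X_s\Omega)=0\quad\text{and}\quad\Lambda_s=o\qquad(\lambda\notin J).
\end{equation}

The next theorem produces a system for which $\Lambda$ behaves like the characteristic function of a given open set.

\begin{theorem}\label{switch}
Let $S_1,\dots,S_k\subset\Spec R$ be disjoint affine subsets such that $S_1\cup\dots\cup S_i$ is open for each $i$. Let $O$ be their union. Then there is a $J$-system $(X,\Omega)$ over $R$ with the following properties.
\begin{enumerate}
\item[(a)] $\delta_\lambda(1+X_s\Omega)=-n(s)\,t_J^+(\lambda)$, where the integer $n(s)$ is zero outside $O$ and is constant and positive on each $S_i$.
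\item[(b)] $\Lambda_s=0$ for $s\notin O$.
\item[(c)] $\Lambda_s=1+o$ for $s\in O$ and $\lambda\in J$.
\end{enumerate}
\end{theorem}

We call such a system a \emph{$J$-switch for $O$}. Affineness enters its construction through the following lemma.

\begin{lemma}\label{bass}
Let $f_1,\dots,f_n$ generate the unit ideal of an $\fp$-algebra $C$, and let $r\geq0$. There is a matrix in $\GL_{r+4n}(C)$ such that all entries of its first $r+2n$ rows belong to $\{0,f_1^2,\dots,f_n^2\}$.
\end{lemma}

\begin{proof}
It suffices to treat the universal ring $C=\fp[f_l,g_l]/(\sum f_lg_l-1)$, which has dimension $2n-1$. Consider the $(r+2n)\times(r+4n)$ matrix whose $i$-th row has $f_1^2,\dots,f_n^2$ in the columns $i,\dots,i+n-1$ and zeros elsewhere. It has full rank over every residue field of $C$, so it defines a split surjection $C^{r+4n}\to C^{r+2n}$.

The kernel is stably free of rank $2n>\dim C$. By the cancellation theorem of Bass \cite{bass} it is free. Hence the matrix can be completed to an invertible one.
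\end{proof}

\begin{proof}[Proof of Theorem \ref{switch}]
We argue by induction on $k$. For $k=0$ take $X=(1)$ and $\Omega=(0)$.

Let $k\geq1$ and $U=S_1$. Let $I\subset R$ be the radical ideal of the complement of $U$. By induction there is a switch $(X',\Omega')$ over $R/I$ for $S_2,\dots,S_k$, say of size $r$. Lift $X'$ to a matrix over $W^\circ(R)$ with upper left entry $1$, again called $X'$. We know nothing about this lift on $U$. We enlarge it by entries which vanish outside $U$ and dominate it on $U$.

\smallskip
\emph{Step 1: Two invertible matrices over $U$.} Let $C=\Gamma(U,\mathcal O_U)$. Since $R$ is reduced, $I$ injects into $C$, and we regard it as a subset of $C$. It is stable under $\tau^{\pm1}$. For $f\in I$ and $\eta\in C$ we have $f^N\eta\in I$ for all large $N$. Indeed, if $\eta=z/f^a$ on $D(f)$ with $z\in R$, then $f^{a+1}\eta=fz$ in the reduced ring $C$.

Choose $f_1,\dots,f_n\in I$ with $U=\bigcup D(f_l)$. As $U$ is affine, there are $g_l\in C$ with $\sum f_lg_l=1$.

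Take an index set $\Sigma=\Sigma_0\sqcup\Sigma_+\sqcup\Sigma_-$ with $\Sigma_0=\{1,\dots,r\}$ and $|\Sigma_\pm|=2n$. By Lemma \ref{bass} and its transpose there are invertible $\Sigma\times\Sigma$ matrices $H,H'$ over $C$ of the form
\[H_{ij}=\sum_l\eta_{ijl}f_l,\qquad H'_{ij}=\sum_lf_l\eta'_{ijl},\]
where
\begin{equation}\label{eta}
\eta_{ijl}\in\{0,f_l\}\ \text{ if }i\notin\Sigma_-,\qquad\eta'_{ijl}\in\{0,f_l\}\ \text{ if }j\notin\Sigma_+.
\end{equation}
For the remaining entries we take $\eta_{ijl}=H_{ij}g_l$ and $\eta'_{ijl}=H'_{ij}g_l$.

Fix an integer $e\geq1$ so large that $3e$ exceeds the orders of the entries of $\Omega'$, and that
\begin{equation}\label{deep}
\eta\,\tau^e(f_l)\in I\quad\text{for all $l$ and all $\eta$ among the $\eta_{ijl'}$ and $\eta'_{ijl'}$.}
\end{equation}

\smallskip
\emph{Step 2: The new system over $U$.} Put $d_i=e$ for $i\in\Sigma_0\cup\Sigma_+$ and $d_i=2e$ for $i\in\Sigma_-$. Put
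\[k_{ij}=3e+d_i-d_j\in\{2e,3e,4e\}.\]
Let $\Xi=\{F,V\}\times\Sigma\times\Sigma\times\{1,\dots,n\}$. To each $\xi\in\Xi$ we attach $x_\xi,y_\xi\in C$ and a $J$-fraction $\omega_\xi=\theta_\xi/(F_J^{5e}+V_J^{5e})$ as follows:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\xi&x_\xi&y_\xi&\theta_\xi\\\hline
(F,i,j,l)&\tau^{-d_i}(\eta_{ijl})&\tau^{3e-d_j}(f_l)&F_J^{5e-k_{ij}}\\
(V,i,j,l)&\tau^{d_i}(f_l)&\tau^{d_j-3e}(\eta'_{ijl})&V_J^{5e-k_{ij}}
\end{array}
\]
Write $i(\xi)$ and $j(\xi)$ for the second and third component of $\xi$. Define two matrices over $W(C)$.
\begin{itemize}
\item $A$ has format $\Sigma\times(\Sigma_0\sqcup\Xi)$. Its first $r$ columns are those of $X'$, extended by zeros. Its column $\xi$ has the entry $[x_\xi]$ in row $i(\xi)$ and zeros elsewhere.
\item $B$ has format $(\Sigma_0\sqcup\Xi)\times\Sigma$. Its first $r$ rows are those of the identity matrix. Its row $\xi$ has the entry $[y_\xi]$ in column $j(\xi)$ and zeros elsewhere.
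\end{itemize}
Set
\[X=BA,\qquad\Omega=\Omega'\oplus\diag(\omega_\xi).\]

\smallskip
\emph{Step 3: Extension to $\Spec R$.} The upper left block of $X$ is $X'$. The other nonzero entries are
\begin{itemize}
\item $[x_\xi]$ with $i(\xi)\in\Sigma_0$;
\item $[y_\xi]$ times an entry of $X'$, with $j(\xi)\in\Sigma_0$;
\item $[y_\xi x_{\xi'}]$ with $j(\xi)=i(\xi')$.
\end{itemize}
We claim that all elements in brackets lie in $I$. When the index in question is in $\Sigma_0$, this is clear from \eqref{eta}. Consider $y_\xi x_{\xi'}$ in the two other cases.

If $j(\xi)=i(\xi')\in\Sigma_+$, then $x_{\xi'}$ is $0$ or $\tau^{\pm e}(f_l)$, and $y_\xi$ either lies in $I$ or has the form $\tau^{-2e}(\eta)$ with $\eta$ as in \eqref{deep}. If $j(\xi)=i(\xi')\in\Sigma_-$, the same holds with $x_{\xi'}$ and $y_\xi$ interchanged. So the only products to be checked are
\[\tau^{-2e}\bigl(\eta\,\tau^{e}(f_l)\bigr)\quad\text{and}\quad\tau^{-2e}\bigl(\eta\,\tau^{3e}(f_l)\bigr).\]
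These lie in $I$ by \eqref{deep}.

Thus $X$ is a matrix over $W^\circ(R)$, and $(X,\Omega)$ is a $J$-system. For $s\notin U$ we have $X_s=X'_s\oplus0$. At these points (a), (b) and (c) hold by induction.

\smallskip
\emph{Step 4: The points of $U$.} Fix $s\in U$, which we drop from the notation. By \eqref{outside} we may assume $\lambda\in J$. Consider the $\Sigma\times\Sigma$ matrix
\[T=1+A\Omega B=1+(X'\Omega'\oplus0)+\sum_{\xi}[x_\xi]\,\omega_\xi\,[y_\xi]\,E_{i(\xi)j(\xi)},\]
where the $E_{ij}$ are the matrix units.

Suppose first that $\lambda<(\alpha+\beta)/2$. Put $G=\diag(F_J^{d_i})$ and $G'=\diag(F_J^{3e-d_j})$. We compute $GTG'$ term by term. The identity contributes $F_J^{3e}=o$. The block $X'\Omega'$ contributes $o$, by \eqref{bound} and the choice of $e$. The term $\xi$ contributes to the entry $(i,j)=(i(\xi),j(\xi))$ the element
\[[\tau^{d_i}(x_\xi)]\;F_J^{k_{ij}}\omega_\xi\;[\tau^{d_j-3e}(y_\xi)].\]
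By \eqref{asym} this is $[\eta_{ijl}f_l]+o$ if $\xi=(F,i,j,l)$, and it is $o$ if $\xi=(V,i,j,l)$. Teichm\"uller representatives are additive modulo $p$, and $v_\lambda(p)>0$. Hence
\[GTG'=([H_{ij}])+o.\]

Suppose now that $\lambda>(\alpha+\beta)/2$. Define $G$ and $G'$ with $V_J$ in place of $F_J$. The first two terms again contribute $o$, and the term $\xi$ contributes
\[[\tau^{-d_i}(x_\xi)]\;V_J^{k_{ij}}\omega_\xi\;[\tau^{3e-d_j}(y_\xi)].\]
This is $[f_l\eta'_{ijl}]+o$ if $\xi=(V,i,j,l)$, and $o$ otherwise. Hence $GTG'=([H'_{ij}])+o$.

In both cases (D3) applies to $GTG'$, because $H$ and $H'$ are invertible at every point of $U$. Using (D2) we obtain
\[\delta_\lambda(1+X\Omega)=\delta_\lambda(T)=-\delta_\lambda(GG')=-3e\,|\Sigma|\,t_J(\lambda).\]
This is (a). Moreover $T^{-1}=G'(GTG')^{-1}G=o$. Therefore
\[(1+X\Omega)^{-1}X=(1+BA\Omega)^{-1}BA=BT^{-1}A=o,\]
and (c) follows from \eqref{Lambda}.
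\end{proof}

The elements $\Lambda_s$ can serve as coefficients of a Dieudonn\'e polynomial in the following sense.

\begin{lemma}\label{assemble}
Suppose we are given finitely many systems over $R$, possibly for different intervals, with monic matrices $P_i$ and elements $\Lambda_{i,s}$. Let $Q_0,Q_1,\ldots\in\mathbb Z[F,V]$ be such that $Q_0-F^a-V^b$ and the $Q_i$ with $i\geq1$ are subordinate to $(a,b)$. Then there is a monic matrix $P$ with coefficients in $W^\circ(R)$ and diagonal blocks $Q_0,P_1,P_2,\dots$ such that
\[\delta_\lambda(P_s)=\sum_i\delta_\lambda(P_{i,s})+v_\lambda\Bigl(Q_0+\sum_i\Lambda_{i,s}Q_i\Bigr).\]
\end{lemma}

\begin{proof}
Write $P_i=D_i+X_iN_i$. Let $Y_i$ be the first row of $X_iN_i$ and $Z_i$ the first column of $X_i$. Then $\Lambda_i=Y_iP_i^{-1}Z_i$. The matrix
\[P=\begin{pmatrix}Q_0&Y_1&Y_2&\cdots\\-Z_1Q_1&P_1&0&\\-Z_2Q_2&0&P_2&\\\vdots&&&\ddots\end{pmatrix}\]
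is monic. Clearing the $Y_i$ by row operations gives the formula.
\end{proof}

\section{Realization of Newton polygons}

Let $S$ be noetherian and affine, and let $R$ be the perfection of its ring of functions. We identify the topological spaces of $S$ and $\Spec R$. By continuity it is enough to verify identities between the functions $\rho$ at irrational arguments.

We begin with Theorem B, which needs only the interval $(0,1)$.

\begin{proof}[Proof of Theorem B]
Let $J=(0,1)$. For every open set $O$ which is a union of strata, choose a $J$-switch for $O$ with respect to these strata. Denote its monic matrix by $P_O$ and its element \eqref{Lambda} by $\Lambda_{O,s}$. Put
\[\gamma=\bigoplus_O\nu_{P_O}.\]
By Lemma \ref{det} and Theorem \ref{switch}(a), $\gamma$ is constant on the strata and has slopes in $\{0,\frac12,1\}$.

Let $\nu$ be given. If $d=0$ or $d=h$, then $\nu$ is constant, and we add a constant group to the groups defined by the $P_O$. Otherwise put $Q_0=F^{h-d}+V^d$.

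For each point $(x,y)$ with $0<x<h$ which is a break point of some $\nu(s)$, let $O(x,y)$ be the set of $s$ such that $\nu(s)$ has value at most $y$ at $x$. By (S) this is an open union of strata. The monomial $p^yF^{h-d-x}$ is subordinate to $(h-d,d)$. Let $Q_O$ be the sum of these monomials over all $(x,y)$ with $O(x,y)=O$.

Let $\lambda\in(0,1)$ be irrational. By Theorem \ref{switch}(b),(c) we have
\[Q_0+\sum_O\Lambda_{O,s}Q_O=F^{h-d}+V^d+\sum_{(x,y):\,s\in O(x,y)}(1+o)\,p^yF^{h-d-x}.\]
The terms on the right have pairwise different valuations $y+(h-d-x)\lambda$, where the first two correspond to the end points. The points $(x,y)$ which occur lie on or above $\nu(s)$ and include all its break points. By \eqref{rho} the sum has valuation $\rho_{\nu(s)}(\lambda)$.

Lemmas \ref{assemble} and \ref{det} now give a monic matrix $P$ with $\rho_{\nu_P(s)}=\rho_{\gamma(s)}+\rho_{\nu(s)}$ on $[0,1]$. The polygons $\nu_P(s)$ and $\nu(s)\oplus\gamma(s)$ have the same end points, so they are equal. We conclude by Lemma \ref{group}(i).
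\end{proof}

For Theorem A the variation of the switches has to be absorbed into $m\nu$. This is possible if, for each range of slopes, we switch only between strata which $\nu$ distinguishes in that range.

\begin{prop}\label{realize}
Let $J_0=(\alpha,\beta)\subset(0,1)$ have rational end points, and let $\varphi$ be a pure function which vanishes for $\lambda\notin J_0$. Then there are $m\geq1$ and a monic matrix $P$ with coefficients in $W^\circ(R)$ such that all slopes of $\nu_P$ lie in $[\alpha,\beta]$ and
\[\rho_{\nu_P(s)}(\lambda)-m\varphi(s,\lambda)\]
is independent of $s$.
\end{prop}

\begin{proof}
\emph{Step 1: The switches.} Cut $J_0$ at finitely many rational points into open intervals $J$ with the following property: on $J$ all functions $\varphi(s,\cdot)$ are affine, and any two of them agree either everywhere or nowhere.

For each $J$ let $S^J_1,S^J_2,\dots$ be the level sets of $\varphi(\cdot,\lambda)$ for $\lambda\in J$, numbered by increasing value. They and their order do not depend on $\lambda\in J$. Since $\varphi$ is pure, they are affine and the sets
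\[O_{J,k}=S^J_1\cup\dots\cup S^J_k\]
are open. For every pair $(J,k)$ choose a $J$-switch for $O_{J,k}$. Denote its data by $P_{J,k}$, $D_{J,k}$, $\Lambda_{J,k}$ and $n_{J,k}$. Put
\[g(s,\lambda)=\sum_{J,k}n_{J,k}(s)\,t_J^+(\lambda).\]
For $\lambda\in J$ the function $g(\cdot,\lambda)$ is constant on each $S^J_i$.

\smallskip
\emph{Step 2: The corrected function.} For $\lambda\in[\alpha,\beta]$ define
\[\psi(s,\lambda)=m\varphi(s,\lambda)+g(s,\lambda)-m't_{J_0}(\lambda),\]
with positive integers $m,m'$ chosen as follows.

The difference of the values of $\varphi$ on $S^J_{i+1}$ and on $S^J_i$ is a positive affine function on $J$. It is therefore at least $\varepsilon t_J$ for some $\varepsilon>0$. The corresponding difference for $g$ is a constant multiple of $t_J$. So for large $m$ we have:
\begin{equation}\label{mono}
\text{for $\lambda\in J$, the value of $\psi(\cdot,\lambda)$ on $S_i^J$ increases strictly with $i$.}
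\end{equation}
Fix such an $m$ which also clears the denominators of $\varphi$. Then all affine pieces of $\psi$ have integer coefficients.

The finitely many piecewise affine functions $m\varphi(s,\cdot)+g(s,\cdot)$ vanish at $\alpha$ and $\beta$. Hence we can fix $m'$ so large that $\psi<0$ on $S\times J_0$.

\smallskip
\emph{Step 3: The polynomials.} On $[\alpha,\beta]$ put
\[q_{J,k}(\lambda)=\max_{s\in O_{J,k}}\psi(s,\lambda).\]
This function is piecewise affine with integer coefficients. It is negative on $J_0$ and zero at $\alpha$ and $\beta$. By \eqref{mono}, on $J$ it equals the value of $\psi$ on $S_k^J$.

Let $Q_0$ be a nonempty product of binomials $F^{a}+V^{b}$ whose slopes $b/(a+b)$ lie in $J_0$. We take so many factors at each break point of each $q_{J,k}$ in $J_0$ that all functions $v_\lambda(Q_0)+q_{J,k}(\lambda)$ are concave on $[\alpha,\beta]$. The polynomial $Q_0$ is monic, with extreme terms $F^{a_0}$ and $V^{b_0}$, say.

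Let $Q_{J,k}$ be the sum of the monomials $p^yF^x$, where $y+x\lambda$ runs through the affine pieces of $v_\lambda(Q_0)+q_{J,k}(\lambda)$ on $[\alpha,\beta]$. The first piece of $q_{J,k}$ is strictly decreasing and the last one is strictly increasing. Hence
\begin{equation}\label{Q}
\begin{aligned}
v_\lambda(Q_{J,k})&=v_\lambda(Q_0)+q_{J,k}(\lambda)&&\text{for }\lambda\in[\alpha,\beta],\\
v_\lambda(Q_{J,k})&>v_\lambda(Q_0)&&\text{for }\lambda\notin[\alpha,\beta],
\end{aligned}
\end{equation}
and the exponents of $Q_{J,k}$ lie strictly between $-b_0$ and $a_0$. In particular $v_0(Q_{J,k})\geq0$ and $v_1(Q_{J,k})\geq0$, so $Q_{J,k}$ is subordinate to $(a_0,b_0)$. Let $P$ be the monic matrix given by Lemma \ref{assemble}.

\smallskip
\emph{Step 4: The determinant.} We compute the valuation of
\[\Theta_s=Q_0+\sum_{J,k}\Lambda_{J,k,s}\,Q_{J,k}\]
at an irrational $\lambda$. If $\lambda\notin J_0$, then $v_\lambda(\Theta_s)=v_\lambda(Q_0)$ by \eqref{outside} and \eqref{Q}.

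Let $\lambda\in J$ and $s\in S^J_k$. Put $w=v_\lambda(Q_0)+\psi(s,\lambda)$. The terms of $\Theta_s$ behave as follows.
\begin{itemize}
\item The term $(J,k)$ has valuation $w$.
\item The terms $(J,k')$ with $k'<k$ vanish.
\item The terms $(J,k')$ with $k'>k$ have valuation $>w$, by \eqref{mono}.
\item A term $(J',k')$ with $J'\neq J$ vanishes unless $s\in O_{J',k'}$. In that case $q_{J',k'}(\lambda)\geq\psi(s,\lambda)$, and $\Lambda_{J',k',s}=o$ by \eqref{outside}. So its valuation is $>w$.
\item The term $Q_0$ has valuation $>w$, because $\psi<0$.
\end{itemize}
Thus $v_\lambda(\Theta_s)=w$.

By Theorem \ref{switch}(a) the matrices $P_{J,k}$ contribute $\sum\delta_\lambda(D_{J,k})-g(s,\lambda)$ to $\delta_\lambda(P_s)$. Therefore $g$ cancels, and for all $\lambda$ we find
\[\rho_{\nu_P(s)}(\lambda)=m\varphi(s,\lambda)+\sum_{J,k}\delta_\lambda(D_{J,k})+v_\lambda(Q_0)-m't_{J_0}^+(\lambda).\]
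The last three terms do not depend on $s$. The right hand side is affine for $\lambda<\alpha$ and for $\lambda>\beta$, so all slopes lie in $[\alpha,\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The implication (ii) $\Rightarrow$ (i) follows from Theorem \ref{known} and Lemma \ref{translate}.

Assume (i). Let $\varphi(s,\lambda)=\rho_{\nu(s)}(\lambda)$ for $\lambda\in[0,1]$, and $\varphi=0$ otherwise. This function is pure by Lemma \ref{translate}. To obtain a group over $S$ itself, we split $\varphi$ into two parts.

Choose an open interval in $(0,1)$ on which all $\varphi(s,\cdot)$ are affine and any two agree everywhere or nowhere. Choose rational points $\alpha<\beta$ in it. Let $\varphi_1$ be the continuous function which equals $\varphi$ for $\lambda\leq\alpha$, vanishes for $\lambda\geq\beta$, and is affine in between. Let $\varphi_2=\varphi-\varphi_1$. For $\lambda\in(\alpha,\beta)$ the functions $\varphi_1(\cdot,\lambda)$ and $\varphi_2(\cdot,\lambda)$ are positive multiples of $\varphi(\cdot,\alpha)$ and $\varphi(\cdot,\beta)$ respectively. They have the same level sets as $\varphi(\cdot,\lambda)$, in the same order. So $\varphi_1$ and $\varphi_2$ are pure.

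Apply Proposition \ref{realize} to $\varphi_1$ on $(0,\beta)$ and to $\varphi_2$ on $(\alpha,1)$. Let $m_1,m_2$ be the resulting multiples. The slope $1$ does not occur for the first matrix, and the slope $0$ does not occur for the second. By Lemma \ref{group}(ii) they give $p$-divisible groups $\XX_1,\XX_2$ over $S$.

Put $m=m_1m_2$ and $\XX'=\XX_1^{m_2}\times\XX_2^{m_1}$. Then $\rho_{\nu_{\XX'}(s)}-m\rho_{\nu(s)}$ is independent of $s$ on all of $\RR$. So the multiplicities of any slope in $\nu_{\XX'}(s)$ and in $m\nu(s)$ differ by a constant. Let $\XX$ be the product of $\XX'$ with a $p$-divisible group over $\fp$ which makes all these differences nonnegative. They are then the multiplicities of a polygon $c$, and $\nu_{\XX}=m\nu\oplus c$.
\end{proof}

\section{Applications}

\subsection{Newton and $p$-rank stratifications}

\begin{proof}[Proof of Corollary C]
Let $\XX$ be a $p$-divisible group over $S$ of height $h$ and dimension $d$. By Theorem \ref{known} and Lemma \ref{translate} the function $\rho_{\nu_{\XX}}$ is pure. The $p$-rank strata are its level sets for a small irrational $\lambda>0$. Each Newton stratum is a finite intersection of level sets. So all these strata are affine, and (S) provides a suitable numbering. This shows that (ii) and (iii) imply (i), as was known \cite{vasiu,lv}.

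Conversely, let $S_1,\dots,S_t$ be an affine stratification. Let $\nu_{\rm ord}$ and $\nu_{\rm ss}$ be the polygons with slopes $(0,1)$ and $(\frac12,\frac12)$. Define
\[\nu(s)=(t-i)\,\nu_{\rm ord}\oplus i\,\nu_{\rm ss}\qquad\text{for }s\in S_i.\]
Then $\rho_{\nu(s)}(\lambda)=i\min(\lambda,1-\lambda)$ on $[0,1]$, so $\nu$ satisfies (S) and (P) by Lemma \ref{translate}. For the group given by Theorem A, both the Newton strata and the $p$-rank strata are the $S_i$.

For the last assertion take a switch for $U$ with $J=(\frac14,\frac34)$, and let $P$ be its monic matrix. By Theorem \ref{switch}(a), $\nu_P$ is isoclinic of slope $\frac12$ outside $U$. On $U$ it is constant, with slopes in $\{\frac14,\frac12,\frac34\}$, and the slope $\frac14$ occurs. Now apply Lemma \ref{group}(ii).
\end{proof}

\subsection{Abelian schemes}
Let $k$ be an algebraically closed field of characteristic $p$.

\begin{lemma}\label{abelian}
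Let $\XX$ be a $p$-divisible group over a $k$-scheme $S$ of finite type. There are an \'etale surjection $S'\to S$ and a principally polarized abelian scheme over $S'$ which has at every point the same Newton polygon as $\mathfrak Y=\XX\times\XX^\vee$.
\end{lemma}

\begin{proof}
Choose $n$ such that a $p$-divisible group of the same height as $\mathfrak Y$ over an algebraically closed field is determined by its $p^n$-torsion, see \cite{vasiu}. Endow $\mathfrak Y$ with its natural principal quasi-polarization, and let $s\in S$ be a closed point.

Every symmetric polygon is that of a principally polarized abelian variety over $k$, and quasi-polarized isocrystals over $k$ are classified by their Newton polygons, see \cite{oort01}. After changing such an abelian variety by a quasi-isogeny, we may assume that its quasi-polarized $p$-divisible group is $\mathfrak Y_s$.

By the Serre-Tate theorem \cite{st} and Grothendieck's existence theorem, it deforms to a principally polarized abelian scheme over $\hat{\mathcal O}_{S,s}$ with $p$-divisible group $\mathfrak Y$. Consider the functor of isomorphism classes of principally polarized abelian schemes $A$ together with an isomorphism $A[p^n]\cong\mathfrak Y[p^n]$. It is locally of finite presentation and has a point over $\hat{\mathcal O}_{S,s}$. By Artin approximation \cite{artin} it has a point over an \'etale neighbourhood of $s$. By the choice of $n$ the Newton polygons are as required. Finitely many such neighbourhoods cover $S$.
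\end{proof}

\begin{proof}[Proof of Theorem D]
Closedness of a subset and affineness of an immersion can be tested on an \'etale cover. So (S) and (P) are necessary, by Theorem \ref{known} and Lemma \ref{translate}.

If they hold, let $\XX$, $m$ and $c$ be as in Theorem A. Since $\nu$ is symmetric, $\XX\times\XX^\vee$ has the polygons $2m\nu\oplus c\oplus c^\vee$, where $c^\vee$ is the dual polygon. Apply Lemma \ref{abelian}.
\end{proof}

\subsection{Failure of principal purity}

\begin{proof}[Proof of Proposition E]
Give $x_1,x_2$ the weight $1$ and $y_1,y_2$ the weight $-1$. Let $S=\Spec k[x_iy_j]$ be the spectrum of the weight zero part of $k[x_1,x_2,y_1,y_2]$. It is a normal threefold. Put
\[z=x_1^2y_1+x_2^2y_2,\qquad f_j=zy_j,\qquad U=D(f_1)\cup D(f_2)\subset S.\]
The functions $g_j=x_j^2/z^2$ are regular on $U$, and $f_1g_1+f_2g_2=1$. Hence $U$ is affine.

By the last part of Corollary C and Lemma \ref{abelian}, there is a principally polarized abelian scheme over a connected \'etale neighbourhood of the vertex which has exactly two Newton strata. Its supersingular locus is the preimage of $S\setminus U$.

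Suppose that $S\setminus U$ were the zero set of an element $f$ of the completed local ring at the vertex. Then $f\in k[[x_1,x_2,y_1,y_2]]$ has weight zero and has the same zero set as $z$. Since $z$ is an irreducible form, it is a prime element of the power series ring. So $f$ is a unit times $z^n$ for some $n\geq1$. The lowest homogeneous part of $f$ is then a nonzero multiple of $z^n$, which has weight $n$. This is a contradiction.
\end{proof}

\begin{remark}\label{needc}
In this example let $\nu=\nu_{\rm ord}$ on $U$ and $\nu=\nu_{\rm ss}$ on $S\setminus U$. This function satisfies (S) and (P). No multiple $m\nu$ comes from a $p$-divisible group, because the Hasse invariant of such a group would vanish exactly on $S\setminus U$. So the constant summand in Theorem A is necessary.
\end{remark}

\end{document}
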